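\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\newcommand{\bc}{\mathbb C}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bu}{\mathbf U}
\newcommand{\ba}{\mathbf A}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\hh}{\mathsf h}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ann}{\operatorname{Ann}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Spec}{\operatorname{Spec}}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

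\title[Weyl modules in several variables]{Weyl modules in several variables: the embedding and polynomiality conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove two conjectures on Weyl modules for generalized current algebras $\lie g\otimes A$. Bennett, Chari, Greenstein and Manning conjectured that, over a ring of polynomials or Laurent polynomials in $d$ variables, every global Weyl module embeds into a tensor product of fundamental ones. We show that for $d\ge 3$ this is true only for $\lie{sl}_2$, while for $d=2$ it is true for $\lie{sl}_3$ and false for all classical Lie algebras of large rank. Loktev conjectured that the weight multiplicities of local Weyl modules are polynomial in the highest weight at a smooth point, and eventually polynomial at a singular point. We show that the first statement fails in type $D_4$ for every $d\ge 2$, and that the second fails for $\lie{sl}_2$ at a tacnode.
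\end{abstract}

\maketitle\thispagestyle{empty}

\section{Introduction}

Let $\lie g$ be a complex simple Lie algebra and $A$ a finitely generated commutative algebra. The universal highest weight objects among the integrable $\lie g\otimes A$--modules are the global Weyl modules $W_A(\lambda)$, introduced in \cite{CP01} for $A=\bc[t^{\pm1}]$ and in \cite{FL04a}, \cite{CFK10} in general. Each of them is finitely generated over a commutative algebra $\ba_\lambda$, and its fibres are the local Weyl modules.

In one variable these modules are well understood (\cite{CP01}, \cite{CL06}, \cite{FoL07}, \cite{Na12}, \cite{BN04}). A local Weyl module has the character of a tensor product of fundamental ones, and $W_A(\lambda)$ is free over $\ba_\lambda$. Building on \cite{CFS08}, Fourier, Manning and Senesi \cite{FMS13} proved freeness for twisted loop algebras and deduced an embedding theorem from it. They point out that freeness fails for general $A$, and suggest that it may be peculiar to $\bc[t^{\pm1}]$. The definitions have since been extended to equivariant map algebras (\cite{FMSa15}), but even without a twist it has been unclear how much of the structure theory survives in several variables. Two consequences of the one--variable theory make sense for every $A$, and both have been conjectured to persist.

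The first concerns global Weyl modules. For $\lambda=\sum_i\lambda_i\omega_i$ there is a canonical map
\[ \tau_\lambda: W_A(\lambda)\longrightarrow T_A(\lambda):=\bigotimes_i W_A(\omega_i)^{\otimes\lambda_i},\]
which sends the generator to the tensor product of the generators. Let
\begin{equation}\label{laurent} A=\bc[t_1^{\pm1},\dots,t_k^{\pm1},t_{k+1},\dots,t_d].\end{equation}
Bennett, Chari, Greenstein and Manning \cite[Section 2]{BCGM11} conjectured that every non--zero homomorphism $W_A(\lambda)\to T_A(\mu)$, and in particular $\tau_\lambda$, is injective. We call this the \emph{embedding conjecture}. It would realize a module given by generators and relations inside an explicit one. They proved it for $d=1$ under a restriction on $\mu$ which is vacuous in types $A$ and $C$, and for all $d$ when $\lie g=\lie{sl}_r$ and $\lambda$ is a multiple of $\omega_1$. Our first main result is the following.

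\begin{thmA} Let $A$ be a finitely generated domain of Krull dimension $d$.
\begin{enumerate}
\item[(i)] If $d\ge 3$ and $\lie g\not\cong\lie{sl}_2$, then $\tau_\lambda$ is not injective for some $\lambda$.
\item[(ii)] If $d=2$, $\Spec A$ is smooth and $\lie g=\lie{sl}_r$ with $r\ge3$, then $\tau_\lambda$ is injective for all $\lambda\in\bz_+\omega_1+\bz_+\omega_{r-1}$.
\item[(iii)] If $d=2$ and $\lie g$ is classical of sufficiently large rank, then $\tau_\lambda$ is not injective for some $\lambda$.
\end{enumerate}
\end{thmA}

\begin{cor} For $d\ge3$, the embedding conjecture holds if and only if $\lie g\cong\lie{sl}_2$. For $\lie{sl}_3$ it holds if and only if $d\le2$. For $\lie{sl}_r$ with $r$ large it holds if and only if $d\le 1$.
\end{cor}

The second conjecture concerns the local Weyl module $W_\fm(\lambda)$ supported at a maximal ideal $\fm$ of $A$. Fix $\mu=\sum_i\mu_i\alpha_i$ with $\mu_i\in\bz_+$. Loktev \cite[Conjecture 1]{Lok10} conjectured:
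\begin{enumerate}
\item[(L1)] at a smooth point of dimension $d>0$, the multiplicity $\dim W_\fm(\lambda)_{\lambda-\mu}$ is a polynomial function of the dominant weight $\lambda$, of degree $d\mu_i$ in $\lambda_i$;
\item[(L2)] at an arbitrary point, the same holds on some translate of the dominant cone.
\end{enumerate}
Statement (L1) is known for $d=1$. For $d=2$ it is known along the multiples of $\omega_1$ in type $A$, where it rests on Haiman's theorem on diagonal coinvariants (\cite{Hai02}, \cite{FL04a}). Statement (L2) is known along the same weights at an ordinary double point (\cite{Kuw06}). Our second main result is that both statements are false.

\begin{thmB}\mbox{}
\begin{enumerate}
\item[(i)] Let $A=\bc[x_1,\dots,x_d]$ with $d\ge2$, and let $\fm$ be the ideal of the origin. Let $\lie g$ be of type $D_4$, with central node $0$ and highest root $\theta$, and set $\lambda(a)=\omega_0+a\omega_1+2\omega_2+2\omega_3$. There is a polynomial $\Pi$ such that
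\[ \dim W_\fm(\lambda(a))_{\lambda(a)-\theta}=\begin{cases}\Pi(a)&\text{if }a\ge1,\\ \Pi(0)+d^2(d^2-1)/12&\text{if }a=0.\end{cases}\]
Hence (L1) fails in types $D_n$ ($n\ge4$), $E_6$, $E_7$, $E_8$ for every $d\ge2$.
\item[(ii)] Let $A=\bc[u,v]/(v^2-u^{2\ell+2})$ with $\ell\ge1$, and let $\fm=(u,v)$. For $\lie g=\lie{sl}_2$ we have
\[ \dim W_\fm(n\omega)_{n\omega-2\alpha}=\Big(2-\frac1{2\ell+2}\Big)n^2+O(n).\]
This function is not eventually polynomial. Hence (L2) fails for every $\lie g$.
\end{enumerate}
\end{thmB}

The degrees predicted by Loktev do give the correct order of growth (Proposition~\ref{growth}).

We briefly describe the methods and their sources. Parts (i) and (ii) of Theorem A are proved by a Borel--Weil argument, which turns the injectivity of $\tau_\lambda$ into an extension problem for functions on the $d$--dimensional jets of a quadric. In one variable such a dictionary is familiar from \cite{BF14} and \cite{FM20}. We show that the extension property forces the jet schemes to be complete intersections, and hence that the quadric has rank at least $2^d$. The Lie algebras of types $A_2$, $B_2$, $G_2$ lead to quadrics of rank $6$, $5$, $7$, all smaller than $2^3$. The complete intersection property of ordinary jet schemes is studied in \cite{Mus01}, and jets in several variables in \cite{Yue06}. Part (iii) comes from the reducibility of the variety of commuting triangular matrices, a known phenomenon (see \cite{GG18} and the references there). We transfer it to Weyl modules through exterior algebras, which were used to construct highest weight modules in \cite{FL04b}; see also \cite{CHNT26}. Theorem B is a computation which starts from the description of Weyl modules for $\lie{sl}_2$ in \cite{FL04a}.

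Section~\ref{prelim} fixes notation and collects what we need about Weyl modules. Section~\ref{jets} treats jets of quadrics, and Section~\ref{triangular} treats commuting triangular matrices. Theorem A and its corollary are proved in Section~\ref{global}, and Theorem B in Section~\ref{local}.

\section{Preliminaries}\label{prelim}

\subsection{}
Let $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$ be a triangular decomposition. We write $\alpha_i$ and $\omega_i$ ($i\in I$) for the simple roots and fundamental weights, $P^+$ for the dominant integral weights, and $\theta$ for the highest root. For a positive root $\alpha$, let $e_\alpha,h_\alpha,f_\alpha$ be an $\lie{sl}_2$--triple, written $e_i,h_i,f_i$ if $\alpha=\alpha_i$. Let $G$ be the simply connected group with Lie algebra $\lie g$.

Throughout, $A$ is a finitely generated reduced commutative $\bc$--algebra, and we abbreviate $x(a)=x\otimes a\in\lie g\otimes A$. We denote by $S^k(A)\subset A^{\otimes k}$ the algebra of symmetric tensors. For $a\in A$, the element $a_{(j)}\in A^{\otimes k}$ has $a$ in the $j$--th factor and $1$ elsewhere.

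\subsection{}\label{fund}
For $\lambda=\sum\lambda_i\omega_i\in P^+$, the \emph{global Weyl module} $W_A(\lambda)$ has a generator $w_\lambda$ and relations
\[ (\lie n^+\otimes A)w_\lambda=0,\qquad hw_\lambda=\lambda(h)w_\lambda\quad(h\in\lie h),\qquad f_i^{\lambda_i+1}w_\lambda=0\quad(i\in I).\]
We use the following facts from \cite{CFK10}; see also \cite[Sections 1 and 3]{BCGM11}. The module $W_A(\lambda)$ is locally finite over $\lie g$. It is a finitely generated right module over
\[\ba_\lambda=\bu(\lie h\otimes A)/\ann w_\lambda,\]
with action $(uw_\lambda).y=uyw_\lambda$. There is an isomorphism $\ba_\lambda\cong\bigotimes_iS^{\lambda_i}(A)$ which sends $h_i(a)$ to $\sum_ja_{(j)}$ in the $i$--th factor. Thus $T_A(\lambda)$ is finitely generated over $\bigotimes_i A^{\otimes\lambda_i}$, and hence over $\ba_\lambda$. The map $\tau_\lambda$ is a homomorphism of bimodules.

The next two lemmas are essentially known (compare \cite{BCGM11} and \cite{Fou14}).

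\begin{lem} If $\omega_i(h_\theta)=1$, then $W_A(\omega_i)\cong V(\omega_i)\otimes A$, where $V(\omega_i)$ is the simple $\lie g$--module of highest weight $\omega_i$.
\end{lem}
\begin{proof}
Put $w=w_{\omega_i}$ and identify $\ba_{\omega_i}$ with $A$. The relation $e_\theta(a)f_\theta^2w=0$ gives $f_\theta(a)w=f_\theta w.a$. Since $f_\theta\otimes A$ is central in $\lie n^-\otimes A$, we get $f_\theta(a)y=f_\theta y.a$ for all $y\in W_A(\omega_i)$. The elements $x\in\lie g$ such that $x(a)y=xy.a$ for all $a$ and $y$ form an ideal, so every $x$ has this property. Therefore the natural map $V(\omega_i)\otimes A\to W_A(\omega_i)$ is a surjection of $\lie g\otimes A$--modules, and the defining relations provide its inverse.
\end{proof}

\subsection{}\label{levi}
Let $J\subset I$ be a connected subdiagram and $\lie g_J\subset\lie g$ the corresponding simple subalgebra.

\begin{lem} Suppose that $\lambda_i=0$ for $i\notin J$. If $\tau_\lambda$ is injective for $\lie g$, then it is injective for $\lie g_J$.
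\end{lem}
\begin{proof}
Let $W'$ be the global Weyl module for $\lie g_J\otimes A$, with generator $w'$. The natural maps from Weyl modules for $\lie g_J$ to those for $\lie g$ commute with $\tau_\lambda$, so it is enough to show that $W'\to W_A(\lambda)$ is injective.

Let $\lie p=\lie g_J+\lie h+\lie n^+$. We make $W'$ a $\lie p\otimes A$--module as follows. The nilradical acts by zero. For $z\in\lie h$ centralizing $\lie g_J$, the element $z(a)$ acts as right multiplication by $z'(a)$, where $z'$ is the projection of $z$ to $\lie h\cap\lie g_J$ along the span of the $h_i$, $i\notin J$. Then $h_i(a)w'=0$ for $i\notin J$. So in the induced $\lie g\otimes A$--module, the vectors $f_iw'$ ($i\notin J$) are killed by $\lie n^+\otimes A$, and the submodule they generate has no weight in common with $W'$. Factoring it out gives a quotient of $W_A(\lambda)$ into which $W'$ injects.
\end{proof}

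\subsection{}\label{presentation}
For a maximal ideal $\fm\subset A$, the \emph{local Weyl module} $W_\fm(\lambda)$ is the quotient of $W_A(\lambda)$ by the relation $(\lie h\otimes\fm)w_\lambda=0$. For $\lie{sl}_2$, let $K(n)$ be the kernel of the surjection $\bu(f\otimes A)\to W_\fm(n\omega)$. Let $K_i(n)$ be its copy in $\bu(f_i\otimes A)$.

\begin{lem} We have $W_\fm(\lambda)\cong\bu(\lie n^-\otimes A)\big/\sum_i\bu(\lie n^-\otimes A)K_i(\lambda_i)$. In particular, if $\mu$ is a sum of roots $\alpha_j$ with $j\in J$, then $\dim W_\fm(\lambda)_{\lambda-\mu}$ is the same for $\lie g$ and for $\lie g_J$.
\end{lem}
\begin{proof}
If we omit the relations $f_i^{\lambda_i+1}w_\lambda=0$, we obtain a module which is free over $\bu(\lie n^-\otimes A)$ on its generator $w$. In it, $K_i(\lambda_i)w$ is the $\lie g_{\{i\}}\otimes A$--submodule generated by $f_i^{\lambda_i+1}w$. On this subspace, $(\ker\alpha_i)\otimes A$ acts by scalars, and $e_\alpha\otimes A$ acts by zero for $\alpha\neq\alpha_i$, for weight reasons. Hence it generates the $\lie g\otimes A$--submodule $\bu(\lie n^-\otimes A)K_i(\lambda_i)w$.
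\end{proof}

\subsection{}\label{sl2}
Let $\lie g=\lie{sl}_2$. By \cite{FL04a} (see also \cite[Section 1]{Lok10}), $W_\fm(n\omega)$ is the quotient of the space of symmetric tensors in $(\bc^2\otimes A)^{\otimes n}$ by the action of the elements $\sum_ja_{(j)}$, $a\in\fm$. Moreover,
\begin{equation}\label{degreeone} K(n)\cap(f\otimes A)=f\otimes\fm^n.\end{equation}
Let $\hh_i$ be the complete symmetric polynomial of degree $i$, and set
\[ I_j=\operatorname{span}\{\hh_i(a_{(1)},\dots,a_{(k)}) : i\ge j,\ a\in\fm\}\subset S^k(A).\]

\begin{lem} For $1\le k\le n$, the subspace $I_{n-k+1}$ is an ideal, and there is a natural isomorphism $W_\fm(n\omega)_{n\omega-k\alpha}\cong S^k(A)/I_{n-k+1}$.
\end{lem}
\begin{proof}
Let $\Lambda$ be the symmetric algebra of the vector space $\fm$, with generators $p(a)$, and put
\[\sum_jE_j(a)t^j=\exp\Big(-\sum_{i\ge1}p(a^i)(-t)^i/i\Big).\]
The element $E_j(a)$ is homogeneous of degree $j$ as a function of $a$, and its leading term in $\Lambda$ is $p(a)^j/j!$. So $\Lambda=\bigoplus_j\Lambda_j$, where $\Lambda_j\cong S^j(\fm)$ is spanned by the $E_j(a)$. The homomorphism $\pi_r:\Lambda\to S^r(A)$, $p(a)\mapsto\sum_ia_{(i)}$, sends $E_j(a)$ to the $j$--th elementary symmetric polynomial in the $a_{(i)}$. As $S^r(A)\cong\bigoplus_{j\le r}S^j(\fm)$, the map $\pi_r$ is surjective with kernel $\bigoplus_{j>r}\Lambda_j$.

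The weight space in question is the quotient of $S^k(A)\otimes S^{n-k}(A)$ by the ideal generated by the elements $\pi_k(p(a))\otimes1+1\otimes\pi_{n-k}(p(a))$. This is $S^k(A)/\pi_k\iota(\ker\pi_{n-k})$, where $\iota$ is the automorphism $p(a)\mapsto-p(a)$. Finally, $\pi_k\iota(E_j(a))=(-1)^j\hh_j(a_{(1)},\dots,a_{(k)})$.
\end{proof}

\section{Jets of a quadric}\label{jets}

\subsection{}
Fix $d\ge1$ and put
\[ D_l=\bc[x_1,\dots,x_d]/(x_1,\dots,x_d)^l,\qquad N(l)=\dim D_l=\binom{l+d-1}{d}.\]
Let $V$ be a vector space of dimension $n\ge3$ with a non--degenerate quadratic form $q$. We define $Q_l\subset V\otimes D_l$ to be the closed subscheme given by $q(z)=0$, and $Q_l^\circ\subset Q_l$ to be the open subscheme where $z(0)\ne0$.

Choose coordinates with $q=\sum z_i^2$. Write $z_i=\sum_cz_{i,c}x^c$ and $q(z)=\sum_cq_cx^c$, where $c\in\bz_+^d$. Then $Q_l$ is cut out by the $N(l)$ polynomials $q_c$ with $|c|<l$, and for $c\neq0$ we have
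\begin{equation}\label{qc} q_c=2\sum_iz_{i,0}z_{i,c}+\big(\text{a polynomial in the $z_{j,c'}$ with $|c'|<|c|$}\big).\end{equation}
Hence $Q_l^\circ\to Q_1^\circ$ is a Zariski locally trivial fibration in affine spaces. In particular $Q_l^\circ$ is smooth and irreducible, of dimension $(n-1)N(l)$.

\begin{defn} We say that $(V,q)$ has the \emph{extension property in $d$ variables} if, for every $l$ and every regular function $F$ on $Q_l^\circ$, there is $l'\ge l$ such that the pullback of $F$ to $Q_{l'}^\circ$ is the restriction of a polynomial on $V\otimes D_{l'}$.
\end{defn}

\subsection{}\label{obstruction}
The following is the key step in the proof of Theorem A(i).

\begin{prop} If $(V,q)$ has the extension property in $d$ variables, then $n\ge2^d$.
\end{prop}
\begin{proof}
Let $\mathcal O$ be the polynomial ring in all the $z_{i,c}$, graded by $\deg z_{i,c}=|c|$. Put
\[ C^0=\mathcal O/(q_0),\qquad C^1=\bigoplus_iC^0[z_{i,0}^{-1}],\qquad C^2=\bigoplus_{i<j}C^0[(z_{i,0}z_{j,0})^{-1}],\]
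and let $M$ be the cokernel of the \v Cech differential $C^1\to C^2$. The sequence
\begin{equation}\label{cech} 0\to C^0\to C^1\to C^2\to M\to0\end{equation}
is exact. Indeed, the cone $Q_1$ has depth $n-1\ge2$ at its vertex, and \eqref{cech} is obtained from the corresponding sequence for $Q_1$ by adjoining variables.

Let $R=\bc[y_c:c\ne0]$, with $\deg y_c=|c|$. If $y_c$ acts as $q_c$, then \eqref{cech} becomes a sequence of non--negatively graded $R$--modules. Once $z_{i,0}$ is inverted, \eqref{qc} allows us to replace the variables $z_{i,c}$ ($c\ne0$) by the $q_c$. So $C^1$ and $C^2$ are free over $R$, and therefore
\[ \Tor_1^R(M,\bc)=\ker\big(C^1\otimes_R\bc\to C^2\otimes_R\bc\big)\big/\operatorname{im}\big(C^0\otimes_R\bc\big).\]
The kernel here is the direct limit of the rings of regular functions on the $Q_l^\circ$, and the image consists of the polynomial functions. Thus the extension property says that $\Tor_1^R(M,\bc)=0$.

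The graded Nakayama lemma holds for all modules whose grading is bounded below, so $M$ is free. Then \eqref{cech} splits, and $C^0$ is projective over $R$. It follows that the $q_c$ with $|c|<l$ form a regular sequence in $\mathcal O$. They lie in the subring $\bc[V\otimes D_l]$, over which $\mathcal O$ is free, so they form a regular sequence there as well. We conclude that $\dim Q_l=(n-1)N(l)$ for every $l$.

On the other hand, $Q_{2l}$ contains every $z$ which vanishes to order $l$ at the origin. Hence
\[ n\big(N(2l)-N(l)\big)\le(n-1)N(2l),\]
that is, $n\ge N(2l)/N(l)$. The right hand side tends to $2^d$ as $l\to\infty$.
\end{proof}

\subsection{}\label{surface}
Now let $V=\bc^r\oplus(\bc^r)^*$ with $q(y,y')=\sum y_iy_i'$. Let $Q_l^{\circ\circ}\subset Q_l^\circ$ be the open subset on which both $y(0)$ and $y'(0)$ are non--zero.

\begin{prop} If $d=2$ and $r\ge3$, then every regular function on $Q_l^{\circ\circ}$ is the restriction of a polynomial on $V\otimes D_l$.
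\end{prop}
\begin{proof}
Write $N=N(l)$ and let $\fm$ be the maximal ideal of $D_l$. A point of $Q_l\setminus Q_l^\circ$ is a pair $(y,y')\in\fm^{\oplus r}\times\fm^{\oplus r}$ with $\sum y_iy_i'=0$. We stratify these pairs by the colength $c\ge1$ of the ideal $\lie b=(y_1,\dots,y_r)$ of $D_l$.

The Hilbert scheme of $c$ points in the plane has dimension $2c$ by \cite{Fog68}. Using translations, we see that the ideals $\lie b$, which are supported at the origin, form a variety of dimension at most $2c-2$. For given $\lie b$, the vector $y$ lies in a space of dimension $r(N-c)$. For given $y$, the vector $y'$ lies in the kernel of a surjection $\fm^{\oplus r}\to\fm\lie b$. Since $\lie b$ has $r$ generators, $\dim\fm\lie b\ge N-c-r$. So the stratum has dimension at most
\[ (2c-2)+r(N-c)+r(N-1)-(N-c-r)=(2r-1)N-2-(r-3)c.\]
Moreover, $Q_l^\circ$ has dimension $(2r-1)N$, and $Q_l^\circ\setminus Q_l^{\circ\circ}$ has codimension $r-1\ge2$ in it.

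Since $Q_l$ is defined by $N$ equations in $2rN$ variables, it is a complete intersection, hence Cohen--Macaulay, and the complement of $Q_l^{\circ\circ}$ has codimension at least two. Regular functions therefore extend from $Q_l^{\circ\circ}$ to the affine scheme $Q_l$.
\end{proof}

\section{Commuting triangular matrices}\label{triangular}

\subsection{}\label{reducible}
In this section $A$ is a domain of dimension $d\ge2$. Let $E=\bc^m$, with basis $\varepsilon_1,\dots,\varepsilon_m$, and let $B\subset GL(E)$ be the upper triangular subgroup. We fix $s$ generators of $A$ and regard an algebra homomorphism $\varphi:A\to\End E$ as a point of $(\End E)^s$. Let $Z$ be the variety of homomorphisms with upper triangular image. Let $Z_0\subset Z$ be the closure of the set of $B$--conjugates of homomorphisms with diagonal image.

\begin{lem} If $m=3p$ with $p>6d-3$, then $Z_0\neq Z$.
\end{lem}
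\begin{proof}
The diagonal homomorphisms form a copy of $(\Spec A)^m$ and are fixed by the diagonal torus, so $\dim Z_0\le\binom m2+md$. The choice of a smooth point gives a surjection $A\to\bc[x,y]/(x,y)^3$. Divide matrices into nine blocks of size $p$, and consider the pairs of strictly block upper triangular matrices. They depend on $6p^2$ parameters, and commutation imposes $p^2$ equations. Each commuting pair defines a point of $Z$, so $\dim Z\ge5p^2$. Finally, $5p^2>\binom{3p}2+3pd$ when $p>6d-3$.
\end{proof}

\subsection{}\label{covariant}
Fix such an $m$ and a point $\varphi_0\in Z\setminus Z_0$. We regard wedge products as alternating sums of tensors. For a partition $\xi=(\xi_1\ge\dots\ge\xi_k\geq 1)$ with $\xi_1\le m$, put
\[ v_\xi=\bigotimes_{i=1}^k(\varepsilon_1\wedge\dots\wedge\varepsilon_{\xi_i})\in E^{\otimes|\xi|}.\]

\begin{lem} There are a partition $\xi$ of some integer $n$, with $\xi_1=m$, and a $GL(E)$--equivariant polynomial map $\Psi:(\End E)^s\to\End(E^{\otimes n})$ such that
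\[\Psi(\varphi_0)v_\xi\ne0,\qquad \Psi(\varphi)v_\xi=0\ \text{ for all }\varphi\in Z_0.\]
\end{lem}
\begin{proof}
Let $\rho=(m,m-1,\dots,1)$. The stabilizer of the line $[v_\rho]$ is $B$. As $Z_0$ is closed and $B$--stable, the set
\[ Y=\{([gv_\rho],g\varphi g^{-1}):g\in GL(E),\ \varphi\in Z_0\}\subset\mathbb P(E^{\otimes|\rho|})\times(\End E)^s\]
is closed and does not contain $([v_\rho],\varphi_0)$. So there is a polynomial, homogeneous of some degree $c$ in the first argument, which vanishes on $Y$ but not at this point. The polynomials of degree $c$ in the first argument which vanish on $Y$ form a sum of finite--dimensional simple $GL(E)$--modules. One of these, say $L$, is not killed by evaluation at $(v_\rho,\varphi_0)$.

Evaluation now defines an equivariant polynomial map $\Psi':(\End E)^s\to\Hom(E^{\otimes c|\rho|},L^*)$ such that $\Psi'(\varphi)v_\rho^{\otimes c}$ vanishes on $Z_0$ but not at $\varphi_0$. For large $c'\ge1$, the module $L^*\otimes\det^{c'}$ is polynomial of degree $n=c|\rho|+c'm$, and so embeds into $E^{\otimes n}$. We obtain $\Psi$ by tensoring $\Psi'$ with the projection $E^{\otimes c'm}\to\det^{c'}$ and reordering the factors.
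\end{proof}

\section{Global Weyl modules}\label{global}

\subsection{}\label{borelweil}
Let $\lie g$ have rank two. In type $A_2$ put $V=V(\omega_1)\oplus V(\omega_2)$. In types $B_2$ and $G_2$ let $V$ be the fundamental module of dimension $5$ and $7$, respectively. In each case $V$ has a non--degenerate invariant quadratic form $q$, and Lemma~\ref{fund} applies to every summand of $V$. Let $v$ be the sum of highest weight vectors of the summands. Its orbit has dimension $\dim V-1$, and so is open in $Q_1^\circ$. The orbit map is smooth, so $G(D_l)v$ is the preimage of $Gv$ in $Q_l^\circ$. In particular it is dense in $Q_l^\circ$.

\begin{prop} Let $A$ be a domain of dimension $d$. If $\tau_\lambda$ is injective for all $\lambda\in P^+$, then $(V,q)$ has the extension property in $d$ variables.
\end{prop}
\begin{proof}
Choose a smooth point $\fm$ of $\Spec A$ and identify $A/\fm^l$ with $D_l$, compatibly for all $l$. Let $F\ne0$ be a regular function on $Q_l^\circ$. The torus which rescales the summands $V(\omega_i)$ of $V$ acts on $Q_l^\circ$, so we may assume that $F$ is homogeneous of some degree $\lambda_i\in\bz$ in each of them. Put $\lambda=\sum\lambda_i\omega_i$.

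The group $G(D_l)$ is a connected algebraic group with Lie algebra $\lie g\otimes D_l$. In its right regular representation, the function $\tilde F(\gamma)=F(\gamma v)$ has weight $\lambda$, is killed by $\lie n^+\otimes A$, and generates a finite--dimensional module. Hence $\lambda\in P^+$, and the formula
\[ \eta(uw_\lambda)=(u\tilde F)(1),\qquad u\in\bu(\lie g\otimes A),\]
defines a linear form on $W_A(\lambda)$. Let $\lie a$ be the maximal ideal of $\ba_\lambda$ generated by $\lie h\otimes\fm$. The elements of $\lie h\otimes\fm$ act nilpotently on the module generated by $\tilde F$, so $\eta$ vanishes on $W_A(\lambda)\lie a^j$ for some $j$.

Since $\tau_\lambda$ is injective, the Artin--Rees lemma gives $j'$ with $\tau_\lambda^{-1}(T_A(\lambda)\lie a^{j'})\subset W_A(\lambda)\lie a^j$. Therefore $\eta=\eta'\circ\tau_\lambda$ for a linear form $\eta'$ on $T_A(\lambda)$ which kills $T_A(\lambda)\lie a^{j'}$. The only point of $\prod_i(\Spec A)^{\lambda_i}$ over $\lie a$ is $(\fm,\dots,\fm)$. So by Lemma~\ref{fund}, $\eta'$ factors through
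\[\bigotimes_i(V(\omega_i)\otimes D_{l'})^{\otimes\lambda_i}\]
for some $l'\ge l$. The regular functions $\gamma\mapsto F(\gamma v)$ and $\gamma\mapsto\eta'(\gamma\tau_\lambda(w_\lambda))$ on $G(D_{l'})$ have the same derivatives of all orders at the identity, so they are equal. The second is a polynomial in $\gamma v$, and the points $\gamma v$ are dense in $Q_{l'}^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem A(i)]
If $\lie g$ has rank two, then $\dim V\le7<2^d$, and the claim follows from Propositions~\ref{obstruction} and~\ref{borelweil}. Every $\lie g\not\cong\lie{sl}_2$ has a connected subdiagram with two nodes, so Lemma~\ref{levi} gives the general case.
\end{proof}

\subsection{}
For part (ii) we run this argument in the opposite direction.

\begin{proof}[Proof of Theorem A(ii)]
Let $0\neq y\in W_A(\lambda)$. By Krull's intersection theorem there are a maximal ideal $\lie a\subset\ba_\lambda$ and an integer $j$ such that $y$ is non--zero in the finite--dimensional module $\overline W=W_A(\lambda)/W_A(\lambda)\lie a^j$. Choose $\eta\in\overline W^*$ with $\eta(y)\neq0$.

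The action on $\overline W$ factors through $\lie g\otimes\bar A$ for a finite--dimensional quotient $\bar A$ of $A$. As $\Spec A$ is a smooth surface, we may take $\bar A$ to be a product of $k$ copies of some $D_l$, with $d=2$. The Lie algebra $\lie g\otimes\bar A$ is perfect, so its radical acts nilpotently, and $\overline W$ is a rational $G(\bar A)$--module.

Let $V=V(\omega_1)\oplus V(\omega_{r-1})$ and let $v$ be the sum of highest weight vectors of the two summands. The orbit of $v$ under $G=SL_r$ is $Q_1^{\circ\circ}$. Its stabilizer $H$ is connected, with Lie algebra generated by $\lie n^+$ and $f_2,\dots,f_{r-2}$. Hence $H(\bar A)$ fixes the image of $w_\lambda$ in $\overline W$, and $\gamma\mapsto\eta(\gamma w_\lambda)$ is a regular function on
\[ G(\bar A)/H(\bar A)\cong(Q_l^{\circ\circ})^k.\]
By Proposition~\ref{surface}, it is a polynomial in $\gamma v\in V\otimes\bar A$. Since $w_\lambda$ has weight $\lambda$, we may take this polynomial to be homogeneous of degrees $\lambda_1$ and $\lambda_{r-1}$ in the two summands. By Lemma~\ref{fund}, it then has the form $\eta'(\gamma\tau_\lambda(w_\lambda))$ for a linear form $\eta'$ on $T_A(\lambda)$ which factors through $\bigotimes_i(V(\omega_i)\otimes\bar A)^{\otimes\lambda_i}$. Differentiating at the identity gives $\eta=\eta'\circ\tau_\lambda$. Thus $\tau_\lambda(y)\ne0$.
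\end{proof}

\subsection{}
We now return to the notation of Section~\ref{triangular}.

\begin{proof}[Proof of Theorem A(iii)]
Let $\xi=(\xi_1,\dots,\xi_k)$, $n$ and $\Psi$ be as in Lemma~\ref{covariant}, and put $r=k+n$. By Lemma~\ref{levi} it suffices to treat $\lie g=\lie{sl}_r$. Let $\xi'$ be the transposed partition and $\lambda=\sum_{j=1}^m\omega_{\xi'_j}$.

Each $\varphi\in Z$ makes $\bigwedge(\bc^r\otimes E)$ a $\lie{gl}_r\otimes A$--module. With $u_1,\dots,u_r$ the standard basis of $\bc^r$, set
\[ \hat v=\bigwedge_{i=1}^k\bigwedge_{j=1}^{\xi_i}u_i\otimes\varepsilon_j.\]
This vector has weight $\lambda$. It is killed by $\lie n^+\otimes A$, because $\xi$ is decreasing and $\varphi$ is upper triangular. So it generates a quotient of $W_A(\lambda)$.

The weight space of $\lie{gl}_r$--weight $(0^k,1^n)$ is $E^{\otimes n}$. Let $E_{ij}$ be the matrix units. For $1\le t\le n$, let $i(t)$ be the index of the wedge factor of $v_\xi$ which contains the $t$--th tensor position. For $\sigma\in S_n$ and $b,b_1,\dots,b_n\in A$ we have
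\begin{align*}
(E_{11}-E_{rr})(b)\,\hat v&=\operatorname{tr}\varphi(b)\,\hat v,\\
\prod_{t=1}^nE_{k+\sigma(t),\,i(t)}(b_t)\,\hat v&=\pm\,\sigma\big(\varphi(b_1)\otimes\dots\otimes\varphi(b_n)\big)v_\xi,
\end{align*}
where the sign does not depend on $\varphi$. The first identity uses $\xi_1=m$.

By \cite{Pro76}, the invariants of several matrices are generated by traces of words. We apply this to $\operatorname{tr}(\Psi(\varphi)(X_1\otimes\dots\otimes X_n))$, which is multilinear in the $X_t$. It shows that $\Psi$ is a linear combination of maps $\varphi\mapsto\sigma(\varphi(b_1)\otimes\dots\otimes\varphi(b_n))$, multiplied by products of traces $\operatorname{tr}\varphi(b)$. Hence there is a single element $u\in\bu(\lie g\otimes A)$ such that
\[u\hat v=\Psi(\varphi)v_\xi\qquad\text{for all }\varphi\in Z.\]

Taking $\varphi=\varphi_0$, we see that $uw_\lambda\ne0$. On the other hand, Lemma~\ref{fund} identifies $T_A(\lambda)$ with the space of regular maps from $(\Spec A)^m$ to
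\[\bigotimes_{j=1}^m\textstyle\bigwedge^{\xi'_j}(\bc^r\otimes\varepsilon_j)\subset\bigwedge(\bc^r\otimes E).\]
The value of $\tau_\lambda(uw_\lambda)$ at a point is $\pm u\hat v$, computed for the corresponding diagonal homomorphism. This is zero, so $\tau_\lambda(uw_\lambda)=0$.
\end{proof}

\subsection{}
It remains to deduce the corollary stated in the introduction. Let $A$ be as in \eqref{laurent}. The negative statements follow from parts (i) and (iii) of Theorem A. The case $d=0$ is trivial, and the conjecture is proved in \cite{BCGM11} for $\lie{sl}_2$, and for $\lie{sl}_r$ with $d=1$.

Now let $\lie g=\lie{sl}_3$ and $d=2$. By \cite[Section 2.2]{BCGM11}, in type $A$ the vectors of $T_A(\mu)$ killed by $\lie n^+\otimes A$ are exactly those of weight $\mu$. So a non--zero homomorphism $W_A(\lambda)\to T_A(\mu)$ exists only for $\lambda=\mu$, and it is $\tau_\lambda$ followed by multiplication by a non--zero element of the domain $\bigotimes_iA^{\otimes\lambda_i}$. Since $T_A(\lambda)$ is free over this domain, Theorem A(ii) shows that the homomorphism is injective.\qed

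\section{Local Weyl modules}\label{local}

\subsection{}\label{dfour}
Let $A=\bc[x_1,\dots,x_d]=\bigoplus_jA_j$, graded by degree, and let $\fm$ be the ideal of the origin. Thus $\dim A/\fm^l=N(l)$. Let $\lie g$ be of type $D_4$, with central node $0$, and let
\[\lambda=\omega_0+a_1\omega_1+a_2\omega_2+a_3\omega_3\in P^+.\]
For $T\subset\{1,2,3\}$, put $a_T=\sum_{i\in T}a_i$ and $\alpha_T=\sum_{i\in T}\alpha_i$. Given $\phi_i\in A$, put $\phi_T=\prod_{i\in T}\phi_i$. For non--empty $S\subset\{1,2,3\}$ define
\[ \Phi_S:\bigotimes_{i\in S}A_{a_i}\longrightarrow\bigoplus_{\{T,S\setminus T\}}A_{a_T}\otimes A_{a_{S\setminus T}},\qquad\bigotimes_{i\in S}\phi_i\mapsto(\phi_T\otimes\phi_{S\setminus T}).\]
The sum runs over the unordered decompositions of $S$ into two parts, one of which may be empty.

\begin{prop} The dimension of $W_\fm(\lambda)_{\lambda-\theta}$ is
\[ N(2+a_1+a_2+a_3)+\sum_{S\ne\emptyset}\ \prod_{i\notin S}N(a_i)\Big(\sum_{\{T,S\setminus T\}}N(1+a_T)N(1+a_{S\setminus T})-\rank\Phi_S\Big).\]
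\end{prop}

Granting the proposition for the moment, we obtain the first part of Theorem B.

\begin{proof}[Proof of Theorem B(i)]
Both $N(l)$ and $\dim A_l$ are polynomial in $l\ge0$, and $\Phi_S$ is injective for $|S|\le2$. So the multiplicity is a polynomial in $(a_1,a_2,a_3)\in\bz_+^3$, minus the rank of $\Phi=\Phi_{\{1,2,3\}}$.

Take $(a_1,a_2,a_3)=(a,2,2)$. The map $\Phi$ is $GL_d$--equivariant, and the highest weights of its target have at most two rows. The corresponding highest weight vectors involve only $x_1$ and $x_2$, so the multiplicities in the image of $\Phi$ are the same as for $d=2$.

Let $d=2$, and let $s_{i,j}$ be the character of $GL_2$ given by Weyl's formula, so that $s_{i,j}=-s_{j-1,i+1}$. The source of $\Phi$ consists of the forms of degree $(a,2,2)$ on $(\mathbb P^1)^3$. Its character is
\[\sum_{c=0}^4m_c\,s_{a+4-c,c},\qquad (m_0,\dots,m_4)=(1,2,3,2,1).\]
The kernel of $\Phi$ consists of the forms which vanish on the three pairwise diagonals. These are the multiples of the product of the three $2\times2$ determinants. So the kernel has character $s_{a+1,3}$ for $a\ge2$, and it is zero for $a\le1$.

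Return to arbitrary $d\ge2$, and put $\delta(i,j)=\dim A_i\dim A_j-\dim A_{i+1}\dim A_{j-1}$. For $i\ge j\ge0$, this is the dimension of the simple $GL_d$--module of highest weight $(i,j,0,\dots,0)$. It is polynomial in $i\ge0$ for fixed $j$, and $\delta(i,j)=-\delta(j-1,i+1)$. Since $\delta(2,3)=0$, we get
\[ \rank\Phi=\sum_{c=0}^4m_c\,\delta(a+4-c,c)-\delta(a+1,3)\qquad\text{for all } a\ge1.\]
For $a=0$ the rank is given by the sum alone. It therefore falls short of this polynomial by
\[-\delta(1,3)=\delta(2,2)=d^2(d^2-1)/12.\]
This proves the formula. The claim for the other types follows from Lemma~\ref{presentation}.
\end{proof}

For example, when $d=2$ the multiplicity equals $70a^2+159a+168+\max(a-1,0)$.

\subsection{}
We now prove Proposition~\ref{dfour}.

\begin{proof}
Put $f_T=(\prod_{i\in T}\operatorname{ad}f_i)f_0$. These eight root vectors, together with $f_\theta$, span an ideal $\lie u$ of $\lie n^-$ with $[\lie u,\lie u]=\bc f_\theta$. Consider the subalgebra
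\[\lie k=(\lie u\otimes A)\oplus\bigoplus_{i=1}^3(f_i\otimes\fm^{a_i})\subset\lie n^-\otimes A.\]
Recall that $\theta=2\alpha_0+\alpha_1+\alpha_2+\alpha_3$. By \eqref{degreeone}, the only relations of Lemma~\ref{presentation} which contribute to the weight $\lambda-\theta$ are
\[ f_i\otimes\fm^{a_i}\quad(i=1,2,3),\qquad f_0\otimes\fm,\qquad f_0(\phi)f_0(\psi)\quad(\phi,\psi\in A).\]
They all lie in $\bu(\lie k)$. Let $W'$ be the quotient of $\bu(\lie k)$ by the left ideal they generate, and let $W'_S$ be its subspace of weight $-2\alpha_0-\alpha_S$. The PBW theorem gives
\begin{equation}\label{pbw} W_\fm(\lambda)_{\lambda-\theta}\cong\big(\bu(\lie n^-\otimes A)\otimes_{\bu(\lie k)}W'\big)_{-\theta}\cong\bigoplus_S\Big(\bigotimes_{i\notin S}A/\fm^{a_i}\Big)\otimes W'_S.\end{equation}

Commuting the elements $f_i(\phi_i)$, $\phi_i\in\fm^{a_i}$, to the right, we find that $W'$ is the quotient of $\bu(\lie u\otimes A)$ by the left ideal generated by the spaces $f_T\otimes\fm^{1+a_T}$ and the elements
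\begin{equation}\label{quadratic}\sum_{T\subset S}f_T(\phi\phi_T)f_{S\setminus T}(\psi\phi_{S\setminus T}),\end{equation}
up to relations whose weights do not contribute to \eqref{pbw}. In particular $W'_\emptyset=0$.

Now let $S\ne\emptyset$. If $S=\{1,2,3\}$, factor out the image $C$ of $f_\theta\otimes A$ in $W'_S$. The elements $f_T(\phi)$ then commute, and the first family of relations leaves the space
\[\bigoplus_{\{T,S\setminus T\}}A/\fm^{1+a_T}\otimes A/\fm^{1+a_{S\setminus T}}.\]
In this space, \eqref{quadratic} vanishes if $\phi\in\fm$, or $\psi\in\fm$, or $\phi_i\in\fm^{a_i+1}$ for some $i$. So the elements \eqref{quadratic} span exactly the image of $\Phi_S$.

It remains to show that $\dim C=N(\lambda(h_\theta))$, where $\lambda(h_\theta)=2+a_1+a_2+a_3$. By \eqref{pbw}, $C\cong(f_\theta\otimes A)w_\lambda\subset W_\fm(\lambda)$. The kernel of $A\to C$ is stable under $GL_d$, so it is a sum of some of the $A_j$. It contains $\fm^{\lambda(h_\theta)}$, by \eqref{degreeone} applied to the root $\theta$. Conversely, let $j<\lambda(h_\theta)$, and pass to the quotient $A\to\bc[x_1]$. By \cite{FoL07}, the local Weyl module for $\lie g\otimes\bc[x_1]$ is a level one Demazure module, generated by an extremal vector $w$ of $\lie h$--weight $\lambda$. The affine weight of $w$ takes the negative value $j-\lambda(h_\theta)$ on the coroot attached to the root vector $f_\theta(x_1^j)$. Hence $f_\theta(x_1^j)w\ne0$, and $A_j$ is not in the kernel.
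\end{proof}

\subsection{}\label{tacnode}
We turn to Theorem B(ii). The assignment $u\mapsto(x,x)$, $v\mapsto(x^{\ell+1},-x^{\ell+1})$ identifies $A$ with the graded subalgebra
\[\{(a,b): a\equiv b\bmod x^{\ell+1}\}\subset\tilde A:=\bc[x]\times\bc[x].\]
Let $J_j\subset\bc[x,y]$ be the graded ideal generated by all $\hh_i(a(x),b(y))$ with $i\ge j$ and $(a,b)\in\fm$.

\begin{lem} The ideal $J_j$ vanishes in degrees less than $j$. For $s\ge0$, the component of degree $j+s$ of $\bc[x,y]/J_j$ has dimension $\max(0,\,j-s-\lfloor s/\ell\rfloor)$.
\end{lem}

We first show how the theorem follows from the lemma.

\begin{proof}[Proof of Theorem B(ii)]
Put $j=n-1$. By Lemma~\ref{sl2}, the weight space is the graded space $S^2(A)/I_j$. Since $\fm^n$ contains every homogeneous element of degree at least $n+\ell$, it follows from \eqref{degreeone} that this space vanishes in degrees at least $2(n+\ell)$.

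We compare $I_j$ with the ideal $\tilde I_j$ which it generates in
\[ S^2(\tilde A)=S^2(\bc[x])\times\bc[x,y]\times S^2(\bc[x]).\]
The middle component of $\tilde I_j$ is $J_j$. Each outer component is the ideal $I_j$ for the algebra $\bc[x]$. It has colength $\binom n2$, because the local Weyl module for $\lie{sl}_2\otimes\bc[x]$ has the character of $(\bc^2)^{\otimes n}$ (\cite{CP01}). All three quotients vanish in degrees at least $2n$. By the lemma,
\[\dim S^2(\tilde A)/\tilde I_j=3\binom n2+\sum_{s\ge0}\max(0,\,j-s-\lfloor s/\ell\rfloor)=\Big(\frac32+\frac{\ell}{2\ell+2}\Big)n^2+O(n).\]

The codimension of $S^2(A)$ in $S^2(\tilde A)$ in each degree is bounded independently of the degree. The element $\kappa=u^{\ell+1}\otimes u^{\ell+1}$ is a homogeneous non--zero--divisor of $S^2(\tilde A)$ with $\kappa S^2(\tilde A)\subset S^2(A)$. Hence $\kappa\tilde I_j\subset I_j\subset\tilde I_j$, and in each degree $p$ we have
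\[\dim(\tilde I_j)_{p-2\ell-2}\le\dim(I_j)_p\le\dim(\tilde I_j)_p.\]
Summing over $p<2(n+\ell)$, we see that $\dim S^2(A)/I_j$ and $\dim S^2(\tilde A)/\tilde I_j$ differ by $O(n)$. This proves the asymptotic formula.

If a quadratic polynomial takes integer values at all large integers, then twice its leading coefficient is an integer. But $4-\frac1{\ell+1}\notin\bz$. Finally, Lemma~\ref{presentation} with $\mu=2\alpha_i$ transfers the example to any $\lie g$.
\end{proof}

\subsection{}
We now prove Lemma~\ref{tacnode}.

\begin{proof}
The first claim is clear. We have $x^{j+1}=\hh_{j+1}(x,y)-y\hh_j(x,y)\in J_j$, and likewise $y^{j+1}\in J_j$. So we may work with the image $\bar J$ of $J_j$ in the local ring $R=\bc[x,y]/(x^{j+1},y^{j+1})$, and assume that $s\le j$. The space $R_{j+s}$ has the basis $x^{i+s}y^{j-i}$, $0\le i\le j-s$. We must show that
\begin{equation}\label{dimJ}\dim\bar J_{j+s}=\min(j-s,\lfloor s/\ell\rfloor)+1.\end{equation}

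Let $0\le r\le\min(j-s,\lfloor s/\ell\rfloor)$. Take the coefficient of $t^r$ in $\hh_j(x+tx^{\ell+1},y)$ and multiply it by $x^{s-r\ell}$. This gives the element
\[\sum_{i=0}^{j-s}\binom irx^{i+s}y^{j-i}\in\bar J_{j+s}.\]
These elements are linearly independent, which proves one inequality in \eqref{dimJ}.

For the other, let $g=\hh_i(a(x),b(y))$ be a generator of $\bar J$. By Zariski density it is enough to use the generators with $a'(0)\ne0$. In $R$ we have $(a(x)-b(y))g=a(x)^{i+1}-b(y)^{i+1}=0$. Moreover,
\[ a(x)-b(y)=(x-y)\,\frac{a(x)-a(y)}{x-y}+\big(a(y)-b(y)\big),\]
where the fraction is a unit of $R$ and the last term is divisible by $y^{\ell+1}$. Thus $(x-y)g\in y^{\ell+1}gR$. By iteration, $(x-y)^r\bar J$ lies in degrees at least $j+r(\ell+1)$. For $r=\lfloor s/\ell\rfloor+1$, it follows that $(x-y)^r$ kills $\bar J_{j+s}$. In each degree, the kernel of multiplication by $x-y$ on $R$ has dimension at most one, since all the coefficients of an element of this kernel are equal. Hence $\dim\bar J_{j+s}\le r$.
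\end{proof}

\subsection{}\label{growth}
The following part of Loktev's prediction is true in general.

\begin{prop} Suppose that the local ring $A_\fm$ has dimension $d\geq 1$, and fix $\mu=\sum\mu_i\alpha_i$ with $\mu_i\in\bz_+$. There are constants $c,c'>0$ such that, whenever $\lambda_i>2\mu_i$ for all $i$,
\[ c\prod_i\lambda_i^{d\mu_i}\le\dim W_\fm(\lambda)_{\lambda-\mu}\le c'\prod_i\lambda_i^{d\mu_i}.\]
\end{prop}
\begin{proof}
For $l\ge1$, $\dim A/\fm^l$ lies between two positive multiples of $l^d$. Let $\beta=\sum\beta_i\alpha_i$ be a positive root. Taking brackets in \eqref{degreeone}, we see that $f_\beta\otimes\fm^{\sum\beta_i\lambda_i}$ kills $w_\lambda$. This space has codimension $O(\prod_i\lambda_i^{d\beta_i})$ in $f_\beta\otimes A$, so the PBW theorem gives the upper bound.

By Lemma~\ref{presentation}, the space of coinvariants of $[\lie n^-,\lie n^-]\otimes A$ in $W_\fm(\lambda)$ is the tensor product of the local Weyl modules $W_\fm(\lambda_i\omega)$ for $\lie{sl}_2$. The lower bound then follows from Lemma~\ref{sl2}, because $S^k(A)/I_j$ surjects onto $S^k(A/\fm^{\lceil j/k\rceil})$.
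\end{proof}

\subsection{}
We end with two remarks and the questions which we leave open.

\begin{rem} Let $A$ be a domain. Over a configuration of distinct points, a local Weyl module is the tensor product of fundamental ones (\cite{FL04a}, \cite{CFK10}). So $\tau_\lambda$ is injective at the generic point of $\Spec\ba_\lambda$. Parts (i) and (iii) of Theorem A therefore produce global Weyl modules with non--zero $\ba_\lambda$--torsion.
\end{rem}

\begin{rem} The proof of Theorem A(i) does not name a weight, but one can be given for $\lie{sl}_3$ and $d\ge4$. Let $\Omega$ be the residue of $dz_1\wedge\dots\wedge dz_6/q$ on $Q_1^\circ$. The value of $\Omega_z(z,\partial_1z,\dots,\partial_4z)$ at $x=0$ is a non--zero regular function on $Q_2^\circ$ of bidegree $(2,2)$. It changes sign under each of the six coordinate reflections of $V$, and no non--zero polynomial of degree four on $V\otimes D_l$ does so. Averaging over the group generated by these reflections shows that the function is not the restriction of a polynomial. By the proof of Proposition~\ref{borelweil}, $\tau_{2\omega_1+2\omega_2}$ is not injective.
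\end{rem}

For $d=2$ we have not decided the embedding conjecture for the exceptional Lie algebras, or for the classical ones of small rank other than $\lie{sl}_2$ and $\lie{sl}_3$. The failure in Theorem B(i) occurs on a wall of the dominant cone. We do not know whether the multiplicities at a smooth point are polynomial on some translate of that cone, or whether (L1) holds in type $A$.

\begin{thebibliography}{BCGM11}

\bibitem[BN04]{BN04} J. Beck and H. Nakajima. Crystal bases and two-sided cells of quantum affine algebras. {\em Duke Math. J.}, 123(2):335--402, 2004.

\bibitem[BCGM11]{BCGM11} M. Bennett, V. Chari, J. Greenstein, and N. Manning. On homomorphisms between global Weyl modules. {\em Represent. Theory}, 15:733--752, 2011. Section numbers refer to arXiv:1008.5213.

\bibitem[BF14]{BF14} A. Braverman and M. Finkelberg. Weyl modules and $q$-Whittaker functions. {\em Math. Ann.}, 359:45--59, 2014.

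\bibitem[CFK10]{CFK10} V. Chari, G. Fourier, and T. Khandai. A categorical approach to Weyl modules. {\em Transform. Groups}, 15(3):517--549, 2010.

\bibitem[CFS08]{CFS08} V. Chari, G. Fourier, and P. Senesi. Weyl modules for the twisted loop algebras. {\em J. Algebra}, 319(12):5016--5038, 2008.

\bibitem[CL06]{CL06} V. Chari and S. Loktev. Weyl, Demazure and fusion modules for the current algebra of $\mathfrak{sl}_{r+1}$. {\em Adv. Math.}, 207(2):928--960, 2006.

\bibitem[CP01]{CP01} V. Chari and A. Pressley. Weyl modules for classical and quantum affine algebras. {\em Represent. Theory}, 5:191--223, 2001.

\bibitem[CHNT26]{CHNT26} F. Chen, X. Huang, S. Niu, and S. Tan. Local Weyl modules and skew Howe duality. arXiv:2606.05831.

\bibitem[FL04a]{FL04a} B. Feigin and S. Loktev. Multi-dimensional Weyl modules and symmetric functions. {\em Comm. Math. Phys.}, 251(3):427--445, 2004.

\bibitem[FL04b]{FL04b} B. Feigin and S. Loktev. Deformation of Weyl modules and generalized parking functions. {\em Int. Math. Res. Not.}, 2004. arXiv:math/0312158.

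\bibitem[FM20]{FM20} E. Feigin and I. Makedonskyi. Semi-infinite Pl\"ucker relations and Weyl modules. {\em Int. Math. Res. Not.}, 2020.

\bibitem[Fog68]{Fog68} J. Fogarty. Algebraic families on an algebraic surface. {\em Amer. J. Math.}, 90:511--521, 1968.

\bibitem[Fou14]{Fou14} G. Fourier. Weyl modules and Levi subalgebras. {\em J. Lie Theory}, 24, 2014. arXiv:1212.6505.

\bibitem[FoL07]{FoL07} G. Fourier and P. Littelmann. Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions. {\em Adv. Math.}, 211(2):566--593, 2007.

\bibitem[FMSa15]{FMSa15} G. Fourier, N. Manning, and A. Savage. Global Weyl modules for equivariant map algebras. {\em Int. Math. Res. Not.}, 2015. arXiv:1303.4437.

\bibitem[FMS13]{FMS13} G. Fourier, N. Manning, and P. Senesi. Global Weyl modules for the twisted loop algebra. {\em Abh. Math. Semin. Univ. Hambg.}, 83, 2013. arXiv:1110.2752.

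\bibitem[GG18]{GG18} R. Goddard and S. M. Goodwin. On commuting varieties of parabolic subalgebras. {\em J. Pure Appl. Algebra}, 222, 2018.

\bibitem[Hai02]{Hai02} M. Haiman. Vanishing theorems and character formulas for the Hilbert scheme of points in the plane. {\em Invent. Math.}, 149:371--407, 2002.

\bibitem[Kuw06]{Kuw06} T. Kuwabara. Symmetric coinvariant algebras and local Weyl modules at a double point. {\em J. Algebra}, 295, 2006.

\bibitem[Lok10]{Lok10} S. Loktev. Weight multiplicity polynomials of multi-variable Weyl modules. {\em Mosc. Math. J.}, 10, 2010. arXiv:0806.0170.

\bibitem[Mus01]{Mus01} M. Musta\c t\u a. Jet schemes of locally complete intersection canonical singularities. {\em Invent. Math.}, 145:397--424, 2001.

\bibitem[Na12]{Na12} K. Naoi. Weyl modules, Demazure modules and finite crystals for non-simply laced type. {\em Adv. Math.}, 229:875--934, 2012.

\bibitem[Pro76]{Pro76} C. Procesi. The invariant theory of $n\times n$ matrices. {\em Adv. Math.}, 19:306--381, 1976.

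\bibitem[Yue06]{Yue06} C. Yuen. {\em Jet schemes and truncated wedge schemes}. PhD thesis, University of Michigan, 2006.

\end{thebibliography}
\end{document}
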